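\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Dilation via dimension counting]
{Full Cuntz-Krieger dilations via dimension counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dor-On and Salomon that a
$*$-representation of the Toeplitz algebra $\cT(G)$ of a directed graph has the
unique extension property on the tensor algebra $\cT_+(G)$ exactly when it
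comes from a full Cuntz-Krieger family. We first extend an arbitrary
Toeplitz-Cuntz-Krieger family to a full one, in a single step, by counting
dimensions. The theorem then follows from the Schwarz inequality, with no use of
Fock spaces or maximal dilations.

The same construction computes the $C^*$-envelope of $\cT_+(G)$ without a
uniqueness theorem, and it applies equally to colored directed graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An isometry $S$ on a Hilbert space $\cH$ can be extended to a unitary without
writing down a formula. Take an infinite-dimensional Hilbert space $\cL$ with
$\dim\cL\geq\dim\cH$. Inside $\cH\oplus\cL$, the orthogonal complements of $\cH$
and of $S\cH$ have the same dimension, and any unitary between them completes
$S$ to a unitary on $\cH\oplus\cL$. We show that this count, made once at each
vertex, gives the dilation and boundary theorems for directed graphs of Dor-On
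and Salomon \cite{DS}.

Let $G=(V,E,s,r)$ be a directed graph, with vertex set $V$, edge set $E$, and
source and range maps $s,r:E\to V$. Graphs in \cite{DS} are countable, but we
will not need this. We put $V_r:=r(E)$, and call $G$ \emph{row-finite} if every
set $r^{-1}(v)$ is finite. A \emph{Toeplitz-Cuntz-Krieger (TCK) family} $(P,S)$
consists of pairwise orthogonal projections $\{P_v\}_{v\in V}$ and operators
$\{S_e\}_{e\in E}$ on a Hilbert space, subject to
\begin{enumerate}
\item[(I)] $S_e^*S_e=P_{s(e)}$ for $e\in E$;
\item[(TCK)] $\sum_{e\in F}S_eS_e^*\leq P_v$ for $v\in V$ and finite
$F\subseteq r^{-1}(v)$.
\end{enumerate}
The projections $S_eS_e^*$ with $r(e)=v$ are then pairwise orthogonal, so each
$v\in V_r$ has a \emph{defect projection}
\[
\Delta_v:=P_v-\sum_{r(e)=v}S_eS_e^*.
\]
Infinite sums of operators are always taken in the strong operator topology.

\begin{definition}
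A TCK family is a \emph{Cuntz-Krieger (CK) family} if $\Delta_v=0$ for every
$v\in V_r$ with $r^{-1}(v)$ finite. Following \cite{DS}, it is a \emph{full CK
family} if $\Delta_v=0$ for every $v\in V_r$.
\end{definition}

We write $\cT(G)$ for the $C^*$-algebra generated by a universal TCK family
$(p,s)$, and $\cO(G)$ for its quotient which is universal for CK families. The
\emph{tensor algebra} $\cT_+(G)$ is the closed subalgebra of $\cT(G)$ generated
by the $p_v$ and the $s_e$. A $*$-representation of $\cT(G)$ or $\cO(G)$ is
called \emph{full CK} when the corresponding family is.

Dilations to full CK families were found by Popescu for graphs with one vertex
\cite[Proposition 2.6]{Pop}, and by Skalski and Zacharias for row-finite graphs
without sources \cite[Theorem 5.4]{SZ}. Dor-On and Salomon reached all graphs
through Arveson's boundary theory \cite{Arv}. Their main theorem
\cite[Theorem 3.5]{DS} says that a $*$-representation of $\cT(G)$ has the unique
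extension property on $\cT_+(G)$ if and only if it is full CK. The existence of
full CK dilations \cite[Corollary 3.7]{DS} is deduced from this and from the
theorem of Dritschel and McCullough that maximal dilations exist \cite{DM}.

To treat a family with a non-zero defect, the proof in \cite{DS} passes to
infinite multiplicity and attaches the Fock representation along the defect.
Bilich \cite[Section 4]{Bil} later proved a more general theorem, for
$C^*$-correspondences. He describes all isometric dilations in block form, and
again builds a non-trivial one from a Fock space. In both proofs the dilation so
constructed need not be full, and the conclusion is reached through the
equivalence of the unique extension property with maximality.

We go in the opposite order. The dimension count directly produces a full CK
\emph{extension} of any TCK family (Theorem \ref{thm:extension}). Compressing
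this extension gives a completely positive map that detects every defect at
once, and the theorem of Dor-On and Salomon follows (Theorem \ref{thm:uep}).
These two proofs contain the whole argument. The only result they quote is the
Schwarz inequality, together with its case of equality.

The ingredients have earlier sources. When the given family acts on the zero
space, our construction is the familiar way of producing a CK family with
non-zero vertex projections; see \cite[Chapter 1]{Rae}. The passage from
fullness to unique extension is Duncan's multiplicative domain argument for
row-finite graphs \cite[Section 4]{Dun}, with a strong limit in place of a finite
sum. Our contribution is to carry out the dimension count over a given family,
and to use it for the other implication and for the dilation theorem.

The freedom left in the construction has two further uses. It gives the theorem
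of Katsoulis and Kribs \cite{KK} that $\cO(G)$ is the $C^*$-envelope of
$\cT_+(G)$ (Theorem \ref{thm:envelope}), without the gauge-invariant uniqueness
theorem that \cite{DS} uses for graphs which are not row-finite. Also, the space
we add does not depend on the edges, so one space serves all the colors of a
colored graph (Theorem \ref{thm:colored}). The Wold decomposition and the general
results on free products in \cite{DS} are neither used nor reproved here.

Section \ref{sec:ncb} fixes terminology and states the standard facts we quote.
Section \ref{sec:graphs} proves the two main theorems and then draws their
consequences. Section \ref{sec:colored} treats colored graphs.

\section{Background on non-commutative boundaries}\label{sec:ncb}

Algebras need not be unital, and representations may be degenerate. We
abbreviate ``completely contractive and completely positive'' to \emph{ccp}.

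Let $\cA$ be a closed subalgebra of a $C^*$-algebra $\cB$ which generates $\cB$,
and let $\pi:\cB\to B(\cH)$ be a $*$-representation. Then $\pi|_{\cA}$ has the
\emph{unique extension property} (UEP) if every ccp map $\varphi:\cB\to B(\cH)$
with $\varphi|_{\cA}=\pi|_{\cA}$ is a $*$-representation, and hence equals $\pi$.
If this holds for all $\pi$, we say that $\cA$ has the UEP in $\cB$. The main
theorem needs only the following textbook fact
\cite[Proposition 1.5.7]{BO}.

\begin{proposition}\label{prop:schwarz}
Let $\varphi:\cB\to B(\cH)$ be a ccp map. Then
$\varphi(b)^*\varphi(b)\leq\varphi(b^*b)$ for all $b\in\cB$. The elements $b$ for
which equality holds at both $b$ and $b^*$ form a $C^*$-subalgebra, on which
$\varphi$ is a $*$-homomorphism.
\end{proposition}

The rest of this section is used only in the applications. A
\emph{representation} of $\cA$ is a completely contractive homomorphism into some
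$B(\cH)$. A representation $\psi$ on $\cK\supseteq\cH$ \emph{dilates} a
representation $\tau$ on $\cH$ if $\tau=P_{\cH}\psi(\cdot)|_{\cH}$, and $\tau$ is
\emph{maximal} if $\cH$ reduces each of its dilations. The next statement is
Arveson's extension theorem \cite{Arv}, applied after adjoining a unit by Meyer's
theorem \cite[Theorem 2.1.13]{BLM}.

\begin{proposition}\label{prop:arveson}
Every representation $\cA\to B(\cH)$ extends to a ccp map $\cB\to B(\cH)$.
\end{proposition}

Finally, a \emph{$C^*$-cover} of $\cA$ is a completely isometric homomorphism
$j$ from $\cA$ onto a generating subalgebra of a $C^*$-algebra. The
\emph{$C^*$-envelope} $\iota:\cA\to C^*_e(\cA)$ is the $C^*$-cover such that every
$C^*$-cover $j$ admits a surjective $*$-homomorphism
$\theta:C^*(j(\cA))\to C^*_e(\cA)$ with $\theta\circ j=\iota$
\cite[Proposition 4.3.5]{BLM}.

\section{Dilations and boundaries for directed graphs}\label{sec:graphs}

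\subsection{Full extensions and the unique extension property}

We begin with the dilation theorem.

\begin{theorem}\label{thm:extension}
Let $(P,S)$ be a TCK family on $\cH$. There is a full CK family $(Q,T)$ on a
Hilbert space $\cK\supseteq\cH$ such that $Q_vh=P_vh$ and $T_eh=S_eh$ for all
$v\in V$, $e\in E$ and $h\in\cH$. In particular $f(P,S)=f(Q,T)|_{\cH}$ for every
non-commutative polynomial $f\in\mathbb{C}\langle V,E\rangle$.
\end{theorem}

\begin{proof}
Fix an infinite cardinal $\kappa\geq\max\{\dim\cH,|E|\}$, and take a Hilbert
space $\cL_v$ of dimension $\kappa$ for each $v\in V$. Put
\begin{equation}\label{eq:spaces}
\cH_v:=P_v\cH,\qquad \cK_v:=\cH_v\oplus\cL_v,\qquad
\cK:=\cH\oplus\bigoplus_{v\in V}\cL_v,
\end{equation}
and let $Q_v$ be the projection of $\cK$ onto $\cK_v$.

Let $v\in V_r$. By (I) and (TCK), the row $R_v:=[S_e]_{r(e)=v}$ is a unitary from
$\bigoplus_{r(e)=v}\cH_{s(e)}$ onto $\cH_v\ominus\Delta_v\cH$. There is also a
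unitary
\begin{equation}\label{eq:W}
W_v:\bigoplus_{r(e)=v}\cL_{s(e)}\longrightarrow\Delta_v\cH\oplus\cL_v,
\end{equation}
because both sides have dimension $\kappa$. Together they form a unitary
\[
R_v\oplus W_v:\bigoplus_{r(e)=v}\cK_{s(e)}\longrightarrow\cK_v.
\]
Let $T_e$ be its restriction to the summand indexed by $e$, extended by zero on
$\cK\ominus\cK_{s(e)}$. Unitarity gives $T_e^*T_e=Q_{s(e)}$ and
$\sum_{r(e)=v}T_eT_e^*=Q_v$, so $(Q,T)$ is a full CK family. By construction,
$Q_v$ extends $P_v$ and $T_e$ extends $S_e$.
\end{proof}

We can now prove the theorem of Dor-On and Salomon.

\begin{theorem}\label{thm:uep}
Let $\pi:\cT(G)\to B(\cH)$ be a $*$-representation. Then $\pi|_{\cT_+(G)}$ has the
unique extension property if and only if $\pi$ is full CK.
\end{theorem}

\begin{proof}
Let $(P,S)$ be the family of $\pi$. For a ccp extension $\varphi$ of
$\pi|_{\cT_+(G)}$ to $\cT(G)$, put
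\[
D_e:=\varphi(s_es_e^*)-S_eS_e^*\qquad(e\in E).
\]
The Schwarz inequality gives $D_e\geq0$. It is an equality at $p_v$ and at $s_e$,
since $p_v^*p_v=p_v$ and $s_e^*s_e=p_{s(e)}$ lie in $\cT_+(G)$. So by Proposition
\ref{prop:schwarz}, $\varphi$ is a $*$-representation if and only if every $D_e$
is zero. Applying $\varphi$ to (TCK) and taking the supremum over $F$ gives
\begin{equation}\label{eq:defect}
\sum_{r(e)=v}D_e\leq\Delta_v\qquad(v\in V_r).
\end{equation}
If $\pi$ is full CK, then \eqref{eq:defect} forces every $D_e$ to be zero, so
$\pi|_{\cT_+(G)}$ has the UEP.

For the converse, let $\rho$ be the $*$-representation given by the family
$(Q,T)$ of Theorem \ref{thm:extension}, and take
$\varphi:=P_{\cH}\rho(\cdot)|_{\cH}$. This is a ccp extension of
$\pi|_{\cT_+(G)}$, because $(Q,T)$ extends $(P,S)$. Compressing
$\sum_{r(e)=v}T_eT_e^*=Q_v$ to $\cH$ shows that for this $\varphi$ we have
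equality in \eqref{eq:defect}. If $\pi|_{\cT_+(G)}$ has the UEP, then every $D_e$
is zero, and hence so is every $\Delta_v$.
\end{proof}

\begin{remark}\label{rem:O}
Since $(Q,T)$ is a CK family, the same proof applies word for word to
$*$-representations of $\cO(G)$ and the image of $\cT_+(G)$ in $\cO(G)$.
\end{remark}

\subsection{Maximality and the $C^*$-envelope}

The equivalence of maximality with the UEP played no part above. For
completeness, we deduce by the usual argument that full CK families have only
trivial dilations.

\begin{corollary}\label{cor:maximal}
A $*$-representation $\pi:\cT(G)\to B(\cH)$ is full CK if and only if
$\pi|_{\cT_+(G)}$ is maximal.
\end{corollary}

\begin{proof}
If $\pi|_{\cT_+(G)}$ is maximal, then $\cH$ reduces the family of Theorem
\ref{thm:extension}, and a direct summand of a full CK family is full CK.
Conversely, let $\pi$ be full CK, and let $\psi$ be a dilation of
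$\pi|_{\cT_+(G)}$. Extend $\psi$ to a ccp map on $\cT(G)$ by Proposition
\ref{prop:arveson}. Its compression to $\cH$ is $\pi$, by Theorem \ref{thm:uep}.
Thus for $b\in\cT(G)$ and $h\in\cH$,
\[
\|\psi(b)h\|^2\leq\langle\psi(b^*b)h,h\rangle=\|\pi(b)h\|^2
=\|P_{\cH}\psi(b)h\|^2.
\]
So $\cH$ is invariant for the self-adjoint set $\psi(\cT(G))$, and therefore
reduces it.
\end{proof}

To compute the $C^*$-envelope we need enough full CK representations. We get
them by choosing the unitaries \eqref{eq:W} so that each defect is filled by a
single edge lying outside a given finite set.

\begin{proposition}\label{prop:faithful}
The algebra $\cO(G)$ has a faithful full CK representation.
\end{proposition}

\begin{proof}
Let $(P,S)$ be the CK family of a faithful $*$-representation $\sigma$ of
$\cO(G)$ on $\cH$, and let $F\subseteq E$ be finite. We claim that each $W_v$ in
\eqref{eq:W} can be chosen to map the summands indexed by edges of $F$ into
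$\cL_v$. If $r^{-1}(v)$ is finite, then $\Delta_v=0$ and any choice will do.
Otherwise, pick $f\in r^{-1}(v)\setminus F$ and write
$\cL_v=\bigoplus_{r(e)=v}\cM_e$ with $\dim\cM_e=\kappa$. Let $W_v$ map the summand
indexed by $e$ onto $\cM_e$ for $e\neq f$, and the one indexed by $f$ onto
$\Delta_v\cH\oplus\cM_f$.

With this choice, $\cH$ reduces every $Q_v$, and every $T_e$ with $e\in F$. Let
$\rho_F$ be the resulting full CK representation of $\cO(G)$. If $b\in\cO(G)$ is a
$*$-polynomial in the vertex projections and the generators indexed by $F$, then
$\sigma(b)$ is a direct summand of $\rho_F(b)$, so $\|\rho_F(b)\|=\|b\|$. Hence the
full CK representation $\bigoplus_F\rho_F$ is isometric on a dense subalgebra of
$\cO(G)$, and is faithful.
\end{proof}

The first part of the next theorem is due to Katsoulis and Kribs \cite{KK}. In
the second part, sufficiency is in \cite{Dun,Kak} and necessity is in
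\cite[Theorem 3.9]{DS}.

\begin{theorem}\label{thm:envelope}
The quotient map $q:\cT(G)\to\cO(G)$ is completely isometric on $\cT_+(G)$, and
$C^*_e(\cT_+(G))\cong\cO(G)$. Moreover, $\cT_+(G)$ has the UEP in $\cO(G)$ if and
only if $G$ is row-finite.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:extension} to a faithful $*$-representation $\pi$ of
$\cT(G)$. On $\cT_+(G)$, it exhibits $\pi$ as the restriction to an invariant
subspace of a $*$-representation that factors through $q$. So $q$ is completely
isometric on $\cT_+(G)$.

We therefore have a surjective $*$-homomorphism
$\theta:\cO(G)\to C^*_e(\cT_+(G))$ with $\theta\circ q=\iota$ on $\cT_+(G)$. Let
$\rho$ be a faithful full CK representation of $\cO(G)$. By Proposition
\ref{prop:arveson}, the representation $\iota(a)\mapsto\rho(q(a))$ extends to a ccp
map $\psi$ on $C^*_e(\cT_+(G))$. Then $\psi\circ\theta\circ q$ agrees with
$\rho\circ q$ on $\cT_+(G)$, and so on all of $\cT(G)$ by Theorem \ref{thm:uep}.
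Thus $\psi\circ\theta=\rho$, and $\theta$ is injective.

By Remark \ref{rem:O}, $\cT_+(G)$ has the UEP in $\cO(G)$ exactly when every CK
family is full. This is immediate if $G$ is row-finite. Suppose instead that
$r^{-1}(v)$ is infinite. Take the family $(Q,T)$ constructed in Theorem
\ref{thm:extension} for $\cH=\{0\}$, and a non-surjective isometry $Z$ of $\cK_v$.
Replacing $T_e$ by $ZT_e$ for $e\in r^{-1}(v)$ gives a CK family which is not
full.
\end{proof}

\section{Dilations and boundaries for colored graphs}\label{sec:colored}

Let $c:E\to I$ be a coloring of the edges, and put $G_i:=(V,c^{-1}(i),s,r)$. A
\emph{colored} TCK, CK or full CK family is a family $(P,S)$ indexed by $V$ and
$E$ whose restriction to each $G_i$ is of that type. Thus the relations that were
imposed on the sets $r^{-1}(v)$ are now imposed on the non-empty sets
$r^{-1}(v)\cap c^{-1}(i)$, which we call the \emph{blocks} at $v$.

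Let $\cT(G,c)$ and $\cO(G,c)$ be the universal $C^*$-algebras for colored TCK and
colored CK families. By their universal properties, they are the free products of
the $\cT(G_i)$ and of the $\cO(G_i)$, amalgamated over $C_0(V)$. Let $\cT_+(G,c)$
be the closed subalgebra of $\cT(G,c)$ generated by the $p_v$ and the $s_e$.

In \cite{Dun,DS}, the colored tensor algebra is defined instead as the
amalgamated free product of the $\cT_+(G_i)$, and \cite[Proposition 4.3]{DS}
identifies it with $\cT_+(G,c)$. To stay self-contained, we check the universal
property directly, using the standard isometric dilation of a row contraction
(compare \cite{Pop}).

\begin{proposition}\label{prop:free}
Let $\psi_i:\cT_+(G_i)\to B(\cH)$, $i\in I$, be representations which agree on the
vertex projections. Then there is a representation $\psi$ of $\cT_+(G,c)$ with
$\psi(p_v)=\psi_i(p_v)$ and $\psi(s_e)=\psi_{c(e)}(s_e)$.
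\end{proposition}

\begin{proof}
The contractive idempotents $P_v:=\psi_i(p_v)$ are pairwise orthogonal
projections, and $A_e:=\psi_{c(e)}(s_e)$ satisfies $A_e=P_{r(e)}A_eP_{s(e)}$.
Define $\cK$ and $Q_v$ as in \eqref{eq:spaces}. For a block $\beta$ at $v$,
complete contractivity shows that $R:=[A_e]_{e\in\beta}$ is a contraction from
$\bigoplus_{e\in\beta}\cH_{s(e)}$ to $\cH_v$. Choose an isometry
$J:\bigoplus_{e\in\beta}\cK_{s(e)}\to\cL_v$; both spaces have dimension $\kappa$.
For $x\in\bigoplus_{e\in\beta}\cH_{s(e)}$ and $y\in\bigoplus_{e\in\beta}\cL_{s(e)}$,
the formula
\[
x\oplus y\longmapsto Rx\oplus J\big((1-R^*R)^{1/2}x\oplus y\big)
\]
defines an isometry $\bigoplus_{e\in\beta}\cK_{s(e)}\to\cK_v$. Let $T_e$,
$e\in\beta$, be its entries. Then $(Q,T)$ is a colored TCK family which leaves
$\cK\ominus\cH$ invariant and compresses to $(P,A)$ on $\cH$. The compression to
$\cH$ of the associated $*$-representation is therefore multiplicative on
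$\cT_+(G,c)$, and is the required $\psi$.
\end{proof}

\begin{theorem}\label{thm:colored}
Let $c$ be any coloring of the edges of $G$.
\begin{enumerate}
\item Every colored TCK family extends to a colored full CK family.
\item A $*$-representation of $\cT(G,c)$ has the UEP on $\cT_+(G,c)$ if and only
if its family is a colored full CK family.
\item The quotient map onto $\cO(G,c)$ is completely isometric on $\cT_+(G,c)$,
and $C^*_e(\cT_+(G,c))\cong\cO(G,c)$.
\item $\cT_+(G,c)$ has the UEP in $\cO(G,c)$ if and only if every $G_i$ is
row-finite.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\cK$ and the projections $Q_v$ in \eqref{eq:spaces} depend only on $P$
and $\kappa$. We may therefore run the proof of Theorem \ref{thm:extension} for all
the $G_i$ with the same $\cK$ and $Q_v$, choosing one unitary \eqref{eq:W} for each
block. This proves (1).

Every edge lies in exactly one block, and the proofs of Theorem \ref{thm:uep},
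Proposition \ref{prop:faithful} and Theorem \ref{thm:envelope} deal with the sets
$r^{-1}(v)$ one at a time. Replace $r^{-1}(v)$ in those proofs by a block $\beta$
at $v$, and $\Delta_v$ by $P_v-\sum_{e\in\beta}S_eS_e^*$, and use (1) in place of
Theorem \ref{thm:extension}. This gives (2), (3) and (4).
\end{proof}

\begin{remark}
Parts (1), (2) and (4) are Corollary 5.2, Proposition 5.1 and part of Theorem 5.4
in \cite{DS}, where the envelope in (3) is computed when all the $G_i$ are
row-finite. The general case of (3) was conjectured by Duncan
\cite[Section 4]{Dun}. It is credited to Kakariadis, without proof, in
\cite[Remark 5.5]{DS}, so we claim no priority for the statement.
\end{remark}

\end{document}
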